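\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\cC{\mathcal{C}}
\def\bR{\mathbb{R}}
\def\fX{\mathbf{X}}
\def\fY{\mathbf{Y}}
\def\fZ{\mathbf{Z}}
\def\one{\mathbf{1}}
\def\dd{\mathrm{d}}
\def\var{\text{-var}}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Approximate Transitivity of Young Translation\\ by Geodesic Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Bellingeri, Gassiat and Nouaille that the smooth translates of any geometric rough path are dense in rough path space. The translating path follows a feedback rule: on each cell of a grid, it moves towards the target along a smoothed Carnot--Carath\'eodory geodesic. A linear recursion controls the error and gives the $p$-variation and H\"older statements together.
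\end{abstract}

\section{Introduction}

A nonempty closed subset of a Banach space which is invariant under a dense set of shifts is the whole space. Applied to the support of a quasi-invariant measure, this observation is a quick way to prove that the support is full. For differential equations driven by a random signal, the relevant measure lives on a space of rough paths \cite{Lyo98,LQZ02,FV10}. There, the shift by a regular path $h$ is the Young translation $\fX\mapsto\fX\boxplus h$, which sends the lift $S(x)$ of a smooth path to $S(x+h)$. Bellingeri, Gassiat and Nouaille \cite{BGN26} showed that the observation survives in this nonlinear setting.

\begin{theorem}[\cite{BGN26}]\label{thm_intro}
For every pair $\fX,\fY$ of geometric $\alpha$-H\"older rough paths over $\bR^d$, there are smooth paths $h^n\colon[0,1]\to\bR^d$ such that $\fX\boxplus h^n\to\fY$ in the $\alpha$-H\"older rough path metric.
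\end{theorem}

The purpose of this note is to give a simpler proof. We obtain the complete statement \cite[Theorem 3.6]{BGN26}, which also covers $p$-variation and weakly geometric rough paths, as Theorem~\ref{thm_main} below.

The difficulty is that one cannot cancel $\fX$ by subtracting an arbitrary smooth approximation of it. If $\fX$ is a pure area approximated by small loops $x^n$, then $-x^n$ encloses the same area as $x^n$, and translation by $-x^n$ doubles the area in the limit; see \cite{CFV07,BGN26}. The proof in \cite{BGN26} instead cancels the increment of $\fX$ \emph{exactly} on each cell of a grid. The controls come from the Chow--Rashevskii theorem with rough drift of Gassiat and Suciu \cite{GS24}. Their size is bounded using compactness in rough path space, differentiability of the It\^o--Lyons map and a perturbed inverse function theorem. A diagonal argument then handles a general target.

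None of these steps is needed if the error made on one cell is passed on to the next. Suppose that at the start of the $k$-th cell the translated path is at distance $r_k$ from $\fY$. We let $h$ follow a smoothed geodesic which would nearly close this gap if $\fX$ and $\fY$ stood still. A scaling argument shows that
\begin{equation}\label{eq_rec_intro}
r_{k+1}\le \tfrac12 r_k+Kw_k,
\end{equation}
where $w_k$ is the oscillation of $\fX$ and $\fY$ on the cell. Thus $(r_k)$ is bounded by a multiple of $(w_k)$ in every $\ell^q$ norm. The choice $q=p$ leads to convergence in $p$-variation, and $q=\infty$ to H\"older convergence. The only controllability result we use is the classical theorem of Chow, which is already needed to define the Carnot--Carath\'eodory norm.

\begin{remark}
The ingredients have well-known antecedents. For constant $\fX$, our construction is a delayed version of the geodesic approximations of Friz and Victoir \cite{FV06}. Repeating an open-loop steering control in order to contract an error is a standard device in nonholonomic control \cite{BR95,MS99,LO01,CJL13}, and \eqref{eq_rec_intro} is a discrete form of Sontag's input-to-state stability \cite{Son89}. Working cell by cell and exploiting dilations are features we share with \cite{BGN26}. Our contribution is to replace exact controllability with rough drift by feedback and the elementary Lemma~\ref{lem_stab}.
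\end{remark}

Section~\ref{sec:2} fixes notation, lists the textbook facts that we use and proves Lemma~\ref{lem_stab}. Section~\ref{sec:3} contains the construction and the proof of the theorem. Section~\ref{sec:4} recalls the consequence for supports.

\section{Preliminaries}\label{sec:2}

\subsection{Rough paths and their translations}

Fix $p\ge1$ and put $\alpha=1/p$ and $N=\lfloor p\rfloor$. Let $T=\bigoplus_{j=0}^N(\bR^d)^{\otimes j}$ be the truncated tensor algebra, with unit $\one$ and projections $\pi_j$. We write its product by juxtaposition. Each level carries the Euclidean norm, so that $\|g\|=\sum_j\|\pi_jg\|$ is submultiplicative. For $\lambda>0$, the dilation $\delta_\lambda$ is the automorphism of $T$ which multiplies level $j$ by $\lambda^j$.

Unless otherwise stated, paths are continuous, defined on $[0,1]$, and start from $0\in\bR^d$ or from $\one$. We write $C_0^\infty$ for the smooth $\bR^d$-valued paths. The lift, or signature, of a path $x$ of bounded variation is
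\[
S(x)_{s,t}=\one+\sum_{j=1}^N\int_{s<u_1<\dots<u_j<t}\dd x_{u_1}\cdots\dd x_{u_j}.
\]
Signatures form the free nilpotent group $G=G^N(\bR^d)$, a closed subset of $T$. The Carnot--Carath\'eodory norm $|g|$ is the least length of a path with signature $g$, and it is attained by a Lipschitz path of constant speed, called a geodesic. We have $|\delta_\lambda g|=\lambda|g|$, and $d_G(g,g')=|g^{-1}g'|$ is a left-invariant distance on $G$ which induces the same topology as $\|\cdot\|$. For these facts see \cite[Section 7.5]{FV10}, in particular Theorems 7.28 and 7.32. Bounding the iterated integrals of a geodesic gives
\begin{equation}\label{eq_levels}
\|\pi_jg\|\le |g|^j/j!\,,\qquad g\in G.
\end{equation}

For a nonnegative function $f(s,t)$, $0\le s\le t\le1$, set
\[
\|f\|_{p\var}=\sup_{\Pi}\Big(\sum_{[s,t]\in\Pi}f(s,t)^p\Big)^{1/p},
\qquad
\|f\|_\alpha=\sup_{s<t}\frac{f(s,t)}{(t-s)^\alpha},
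\]
where $\Pi$ ranges over partitions of $[0,1]$. For a $G$-valued path with increments $\fX_{s,t}=\fX_s^{-1}\fX_t$, taking $f(s,t)=|\fX_{s,t}|$ defines $\|\fX\|_{p\var}$ and $\|\fX\|_\alpha$. The paths for which these quantities are finite form the spaces $\cC^{p\var}$ and $\cC^\alpha\subset\cC^{p\var}$ of \emph{weakly geometric} rough paths. With $\Delta_j(s,t)=\|\pi_j(\fX_{s,t}-\fY_{s,t})\|$, their metrics are
\[
\rho_{p\var}(\fX,\fY)=\sum_{j=1}^N\|\Delta_j\|_{(p/j)\var},
\qquad
\rho_\alpha(\fX,\fY)=\sum_{j=1}^N\|\Delta_j\|_{j\alpha}.
\]
The spaces $\cC^{0;p\var}$ and $\cC^{0;\alpha}$ of \emph{geometric} rough paths are the respective closures of $S(C_0^\infty)$.\footnote{This is the definition of \cite{FV10} and of the introduction of \cite{BGN26}. Approximants of bounded variation give the same space in $p$-variation when $p>1$. In the other cases they cannot be allowed: smooth shifts do not remove the Cantor function in $1$-variation, nor $t\mapsto t^\alpha$, $\alpha<1$, in $\alpha$-H\"older norm.} We use the easy direction of Wiener's characterisation \cite[Theorem 8.22]{FV10}: if $p>1$ and $\fX$ lies in $\cC^{0;p\var}$, respectively $\cC^{0;\alpha}$, then
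\begin{equation}\label{eq_wiener}
\lim_{\tau\to0}\ \sup_{\operatorname{mesh}(\Pi)\le\tau}\ \sum_{[s,t]\in\Pi}\|\fX\|_{p\var;[s,t]}^p=0,
\quad\text{respectively}\quad
\lim_{\tau\to0}\ \sup_{0<t-s\le\tau}\frac{|\fX_{s,t}|}{(t-s)^\alpha}=0.
\end{equation}
Metrics involving more than $N$ levels are understood through Lyons' extension. For $1\le q\le q'$, this is a continuous map $\cC^{q\var}\to\cC^{q'\var}$ and $\cC^{1/q}\to\cC^{1/q'}$; see \cite[Theorems 2.2.1 and 2.2.2]{Lyo98} or \cite[Section 9.1]{FV10}.

Finally, let $\fX\in\cC^{p\var}$ and let $h$ have bounded variation. There are paths $x^n$ of bounded variation whose lifts converge uniformly to $\fX$ and are bounded in $p$-variation. The \emph{Young translation} $\fX\boxplus h\in\cC^{p\var}$ is the pointwise limit of $S(x^n+h)$ along any such sequence \cite[Sections 8.2 and 9.4]{FV10}. Variation of constants expresses it by Riemann--Stieltjes integrals.

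\begin{proposition}\label{prop_dyson}
For $\fX$ and $h$ as above and $s\le t$,
\begin{equation}\label{eq_dyson}
(\fX\boxplus h)_{s,t}=\fX_{s,t}+\sum_{i=1}^N\int_{s<u_1<\dots<u_i<t}
\fX_{s,u_1}\,\dd h_{u_1}\,\fX_{u_1,u_2}\cdots\dd h_{u_i}\,\fX_{u_i,t}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $\fX=S(x)$, and let $\fZ=S(x+h)$. As functions of $u$, we have $\dd\fZ_{s,u}=\fZ_{s,u}(\dd x_u+\dd h_u)$ and $\dd\fX_{u,t}=-\dd x_u\,\fX_{u,t}$. The product rule for $\fZ_{s,u}\fX_{u,t}$ gives
\[
\fZ_{s,t}=\fX_{s,t}+\int_s^t\fZ_{s,u}\,\dd h_u\,\fX_{u,t}.
\]
Iterating yields \eqref{eq_dyson}, because a product with $N+1$ factors $\dd h$ vanishes in $T$. The general case follows since the right-hand side of \eqref{eq_dyson} is continuous under uniform convergence of $\fX$.
\end{proof}

In particular, $(\fX\boxplus h)_{s,t}$ depends only on the increments of $\fX$ and $h$ within $[s,t]$, and $(\delta_\lambda\fX)\boxplus(\lambda h)=\delta_\lambda(\fX\boxplus h)$.

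\subsection{Stability of signatures under rough perturbations}

Write $\osc(\fX;s,t)=\sup_{s\le u\le v\le t}|\fX_{u,v}|$. The next lemma bounds how far the presence of $\fX$ can move the signature of $h$. What matters is that the length of $h$ appears with a small coefficient.

\begin{lemma}\label{lem_stab}
There is $K=K(N,d)\ge1$ such that, for all $\fX\in\cC^{p\var}$, all $h$ of bounded variation and all $s\le t$,
\begin{equation}\label{eq_stab}
d_G\big((\fX\boxplus h)_{s,t},S(h)_{s,t}\big)\le\frac14\int_s^t|\dd h|+K\osc(\fX;s,t).
\end{equation}
\end{lemma}

\begin{proof}
Let $L=\int_s^t|\dd h|$ and $a=\osc(\fX;s,t)$. The case $L+a=0$ is trivial. Replacing $(\fX,h)$ by $(\delta_\lambda\fX,\lambda h)$ multiplies both sides of \eqref{eq_stab} by $\lambda$, so we may assume that $L+a=1$.

By \eqref{eq_levels}, each increment of $\fX$ in \eqref{eq_dyson} satisfies $\|\fX_{u,v}-\one\|\le e^a-1\le2a$ and $\|\fX_{u,v}\|\le e$. Replacing these increments by $\one$, one at a time, turns the right-hand side of \eqref{eq_dyson} into $S(h)_{s,t}$. Hence
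\[
\|(\fX\boxplus h)_{s,t}-S(h)_{s,t}\|\le 2a\sum_{i=0}^N(i+1)\frac{e^i}{i!}=:Ca.
\]
Both points therefore lie in the compact set $B=\{g\in G:\|g\|\le e+C\}$. On $B\times B$, the function $d_G$ is uniformly continuous and bounded by some $D$. So there is $a_0=a_0(N,d)>0$ such that the left-hand side of \eqref{eq_stab} is at most $1/4$ when $a\le a_0$. When $a>a_0$ it is at most $D\le Da/a_0$. In both cases it is at most $(L+a)/4+Da/a_0$, and we take $K=1+D/a_0$.
\end{proof}

\section{Convergence of the feedback translations}\label{sec:3}

Fix $\fX,\fY\in\cC^{p\var}$ and put
\[
w(s,t)=\osc(\fX;s,t)+\osc(\fY;s,t).
\]
Since $|S(h)_{s,t}|\le\int_s^t|\dd h|$, Lemma~\ref{lem_stab} implies
\begin{equation}\label{eq_local}
|(\fX\boxplus h)_{s,t}|+|\fY_{s,t}|\le2\int_s^t|\dd h|+Kw(s,t).
\end{equation}

\subsection{Construction of the control and a priori estimates}

Given $n\ge1$, let $t_k=k/n$. For $0\le k<n$, let $I_k=[t_k,t_{k+1}]$ and $w_k=w(t_k,t_{k+1})$.

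\begin{proposition}\label{prop_control}
There are $h=h^n\in C_0^\infty$ and numbers $m_0,\dots,m_{n-1}\ge0$ such that, with $\fZ=\fX\boxplus h$,
\begin{equation}\label{eq_track}
|\dot h_t|\le nm_k\quad\text{and}\quad d_G(\fZ_t,\fY_t)\le m_k\qquad\text{for }t\in I_k,
\end{equation}
and
\begin{equation}\label{eq_lq}
\|(m_k)\|_{\ell^q}\le7K\|(w_k)\|_{\ell^q}\qquad\text{for all }q\in[1,\infty].
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $h$, and hence $\fZ$, has been defined on $[0,t_k]$. Let
\[
g_k=\fZ_{t_k}^{-1}\fY_{t_k},\qquad r_k=|g_k|=d_G(\fZ_{t_k},\fY_{t_k}).
\]
We extend $h$ to $I_k$ with a smooth velocity, supported in the interior of $I_k$, such that
\begin{equation}\label{eq_rule}
|\dot h|\le nr_k\ \text{ on }I_k,\qquad d_G\big(S(h)_{t_k,t_{k+1}},g_k\big)\le r_k/4.
\end{equation}
If $r_k=0$, take zero velocity. Otherwise, take a geodesic on $I_k$ with signature $g_k$, which has speed $nr_k$. Set its velocity to zero near the endpoints and mollify it. This preserves the speed bound and changes the velocity arbitrarily little in $L^1$. It therefore changes the iterated integrals arbitrarily little, and \eqref{eq_rule} can be met. After $n$ steps we obtain $h\in C_0^\infty$.

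By left invariance, Lemma~\ref{lem_stab} and \eqref{eq_rule},
\[
d_G(\fZ_{t_{k+1}},\fY_{t_k})=d_G(\fZ_{t_k,t_{k+1}},g_k)\le\frac{r_k}4+K\osc(\fX;t_k,t_{k+1})+\frac{r_k}4.
\]
Adding $d_G(\fY_{t_k},\fY_{t_{k+1}})$ gives
\begin{equation}\label{eq_rec}
r_{k+1}\le\tfrac12r_k+Kw_k.
\end{equation}
Since $r_0=0$, taking $\ell^q$ norms over $0\le k<n$ yields $\|(r_k)\|_{\ell^q}\le\frac12\|(r_k)\|_{\ell^q}+K\|(w_k)\|_{\ell^q}$, that is, $\|(r_k)\|_{\ell^q}\le2K\|(w_k)\|_{\ell^q}$. Finally, for $t\in I_k$, \eqref{eq_local} and \eqref{eq_rule} give
\[
d_G(\fZ_t,\fY_t)\le r_k+|\fZ_{t_k,t}|+|\fY_{t_k,t}|\le3r_k+Kw_k.
\]
So $m_k=3r_k+Kw_k$ has the required properties.
\end{proof}

Note that the construction depends on $p$ only through $N$.

\subsection{Proof of the main theorem}

We first turn these estimates into a bound on the rough path distance. Call an interval $[s,t]$ \emph{short} if $t-s\le1/n$ and \emph{long} otherwise. Let $w^n$ be equal to $w$ on short intervals and to $0$ on long ones.

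\begin{proposition}\label{prop_rate}
Let $*$ stand for either $p\var$ or $\alpha$, and let $\fX,\fY\in\cC^*$. The path $h^n$ of Proposition~\ref{prop_control} satisfies
\begin{equation}\label{eq_rate}
\rho_*(\fX\boxplus h^n,\fY)\le\sum_{j=1}^N\varepsilon_n\big(\varepsilon_n+\|\fY\|_*\big)^{j-1},
\qquad\text{where }\varepsilon_n=29K\|w^n\|_*.
\end{equation}
\end{proposition}

\begin{proof}
Write $h=h^n$ and $\fZ=\fX\boxplus h$, and define
\[
\eta(s,t)=
\begin{cases}
|\fZ_{s,t}|+|\fY_{s,t}|&\text{if $[s,t]$ is short},\\
d_G(\fZ_s,\fY_s)+d_G(\fZ_t,\fY_t)&\text{if $[s,t]$ is long}.
\end{cases}
\]
Then, with $\eta=\eta(s,t)$,
\begin{equation}\label{eq_eta}
\|\pi_j(\fZ_{s,t}-\fY_{s,t})\|\le\eta\,\big(\eta+|\fY_{s,t}|\big)^{j-1},\qquad1\le j\le N.
\end{equation}
Indeed, on a short interval the left-hand side is at most $\eta^j$ by \eqref{eq_levels}. On a long interval, write $\fZ_{s,t}=(\fZ_s^{-1}\fY_s)\,\fY_{s,t}\,(\fY_t^{-1}\fZ_t)$ and expand level $j$ of the product. By \eqref{eq_levels} and the multinomial formula, the terms other than $\pi_j\fY_{s,t}$ have total norm at most $\big((\eta+|\fY_{s,t}|)^j-|\fY_{s,t}|^j\big)/j!$, and \eqref{eq_eta} follows from the mean value theorem.

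By \eqref{eq_eta}, together with H\"older's inequality in the $p$-variation case, level $j$ contributes at most $\|\eta\|_*(\|\eta\|_*+\|\fY\|_*)^{j-1}$ to $\rho_*(\fZ,\fY)$. It remains to show that $\|\eta\|_*\le\varepsilon_n$.

\emph{H\"older case.} By \eqref{eq_local} and \eqref{eq_track},
\[
\eta(s,t)\le2\min\{n(t-s),1\}\max_km_k+Kw^n(s,t).
\]
The minimum is at most $n^\alpha(t-s)^\alpha$, and $\max_km_k\le7Kn^{-\alpha}\|w^n\|_\alpha$ by \eqref{eq_lq}. Hence $\|\eta\|_\alpha\le15K\|w^n\|_\alpha$.

\emph{Variation case.} Fix a partition. For its short intervals, Jensen's inequality and \eqref{eq_track} give
\[
\sum_{[s,t]\text{ short}}\Big(\int_s^t|\dot h_u|\,\dd u\Big)^p\le n^{1-p}\int_0^1|\dot h_u|^p\,\dd u\le\sum_km_k^p.
\]
The left endpoints of its long intervals are more than $1/n$ apart, so each $I_k$ contains at most one of them. Thus
\[
\sum_{[s,t]\text{ long}}d_G(\fZ_s,\fY_s)^p\le\sum_km_k^p,
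\]
and likewise for the right endpoints. By \eqref{eq_local}, Minkowski's inequality and \eqref{eq_lq},
\[
\|\eta\|_{p\var}\le4\|(m_k)\|_{\ell^p}+K\|w^n\|_{p\var}\le29K\|w^n\|_{p\var}.\qedhere
\]
\end{proof}

We can now state and prove the full version of Theorem~\ref{thm_intro}.

\begin{theorem}\label{thm_main}
Let $p=1/\alpha\ge1$ and $\fX,\fY\in\cC^{p\var}$.
\begin{enumerate}[(i)]
\item There are $h^n\in C_0^\infty$ such that $\fX\boxplus h^n\to\fY$ uniformly and in $\rho_{p'\var}$ for all $p'>p$.
\item If $\fX,\fY\in\cC^\alpha$, they can be chosen to give convergence also in $\rho_{\alpha'}$ for all $0<\alpha'<\alpha$.
\item If $\fX,\fY\in\cC^{0;p\var}$, respectively $\cC^{0;\alpha}$, they can be chosen to give convergence also in $\rho_{p\var}$, respectively $\rho_\alpha$.
\end{enumerate}
For $p>1$, the sequence of Proposition~\ref{prop_control} serves in all these statements.
\end{theorem}

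\begin{proof}
Take $h^n$ from Proposition~\ref{prop_control}. Since $\fX$ and $\fY$ are uniformly continuous, $\sup w^n\to0$. Uniform convergence follows from \eqref{eq_track} and \eqref{eq_lq} with $q=\infty$.

For (i) and (ii), continuity of Lyons' extension lets us assume that $p'<N+1$ and $1/\alpha'<N+1$. Proposition~\ref{prop_rate} then applies to the same $h^n$ with these exponents. It gives the result because, respectively,
\begin{align*}
\|w^n\|_{p'\var}^{p'}&\le(\sup w^n)^{p'-p}\big(\|\fX\|_{p\var}+\|\fY\|_{p\var}\big)^p\to0,\\
\|w^n\|_{\alpha'}&\le n^{\alpha'-\alpha}\big(\|\fX\|_\alpha+\|\fY\|_\alpha\big)\to0.
\end{align*}

For (iii), let first $p>1$. The oscillation on an interval is at most the $p$-variation on it, and the short intervals of any partition belong to a partition of mesh at most $1/n$. So the first limit in \eqref{eq_wiener}, applied to $\fX$ and $\fY$, gives $\|w^n\|_{p\var}\to0$. In the H\"older case, the second limit gives $\|w^n\|_\alpha\to0$. We conclude by Proposition~\ref{prop_rate}.

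If $p=1$, then $G=\bR^d$, translation is addition and the metrics come from norms. In (iii), $\fY-\fX$ is then a limit of smooth paths in the relevant norm, and we take these paths as $h^n$.
\end{proof}

\begin{remark}
The proof gives some additional information. The control is non-anticipating: on $I_k$ it uses $\fX$ and $\fY$ only up to time $t_k$. Moreover, for $\fX,\fY\in\cC^\alpha$ and $1/(N+1)<\alpha'<\alpha$, we have obtained the rates
\[
\|\dot h^n\|_\infty=O(n^{1-\alpha}),\qquad\rho_{\alpha'}(\fX\boxplus h^n,\fY)=O(n^{\alpha'-\alpha}).
\]
\end{remark}

\section{Application to support theorems}\label{sec:4}

We close by recalling how the theorem answers the question raised in the introduction. This deduction is due to \cite{BGN26}.

\begin{corollary}
If $\mathcal F\subset\cC^{0;\alpha}$ is nonempty, closed and stable under translation by every $h\in C_0^\infty$, then $\mathcal F=\cC^{0;\alpha}$.
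\end{corollary}

\begin{proof}
The set $\mathcal F$ contains the smooth translates of any of its points, and these are dense by Theorem~\ref{thm_main}\,(iii).
\end{proof}

Since translation is continuous in $h$, stability under a dense set of shifts is enough; see \cite[Corollary 4.1]{BGN26} for the precise statement. The support theorems of \cite[Section 4]{BGN26}, for random series, Gaussian rough paths and non-centered fractional Brownian rough paths, use the density of orbits only through that criterion. They can therefore be proved without controllability with rough drift as well.

\end{document}
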